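# Thomae's formula for abelian covers of the line: the constant and the singular characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to\mathbb P^1$ be any abelian cover and $D$ any invariant divisor of degree $g-1$, special or not. We compute the leading Taylor term of the theta function at $D$, including the absolute constant, up to a root of unity of bounded order. The constant is given by $\kappa^8=n^{-2g-2}\prod_j m_j^{n/m_j}$, where $n$ is the degree and the $m_j$ are the ramification indices. This proves a conjecture of Kopeliovich and Zemel and makes Zemel's Thomae formula for $Z_n$ curves unconditional. We also show that the transitivity conjecture assumed by Zemel is false.

## 1. Introduction

### 1.1 Previous results

Thomae's formula expresses the non-zero theta constants of a hyperelliptic curve through its branch points and a period determinant. It was extended to cyclic covers by Bershadsky–Radul [BR], Nakayashiki [Na], Enolski–Grava [EG] and Kopeliovich [Ko]. The best results known to me are the following.

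* **Dependence on the characteristic.** For fully ramified $Z_n$ curves, Zemel [Z, Theorem 5.6] shows that an explicit quotient $\theta[\Xi]^N/h_\Xi$ is independent of $\Xi$, assuming a transitivity conjecture [Z, Conjecture 5.3].
* **General abelian covers.** Kopeliovich and Zemel [KZ] prove $\theta[e]^{4m}=\alpha_e(\det C)^{2m}\prod(\lambda_i-\lambda_j)^{k_{ij}}$, with explicit exponents, for non-special invariant divisors. Here $m$ is the exponent of the group. The constant $\alpha_e$ is not determined. They conjecture that a suitable power of it is independent of $e$ [KZ, Introduction and §7].
* **The constant.** It is known for hyperelliptic curves (see [F]), for cyclic triple covers (Matsumoto–Terasoma [MT]), and for the curves $w^n=P(z)Q(z)^{n-1}$ [EG]. Nakano [Nk] recently found an analogous constant for a family of fourfold covers branched at eight points.
* **Vanishing theta constants.** Derivative formulae are known for hyperelliptic curves (Thomae in order one, Bernatska [Be] in all orders), and in order one for $w^3=\prod(z-\lambda_i)$ (Enolski–Kopeliovich–Zemel [EKZ]). On any curve, the Riemann–Kempf theorem [Ke] gives the leading Taylor term up to an unspecified scalar.

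We prove one formula for all abelian covers and all orders of vanishing, with an explicit constant. It also applies to cyclic covers that have no non-special invariant divisors [GT], for which the formulae of [Z] and [KZ] are vacuous.

### 1.2 Notation

Write $\mathbf e(x)=\exp(2\pi ix)$. Let $z:X\to\mathbb P^1$ be a connected Galois cover of genus $g\ge1$, with abelian group $A$ of order $n$ and exponent $m$. Choose $z$ so that the branch values $\lambda_1,\dots,\lambda_r$ are finite. Let $\sigma_j\in A$ be the local monodromy at $\lambda_j$ and $m_j$ its order. Let $R_j$ and $R_\infty$ be the reduced fibres over $\lambda_j$ and $\infty$, and fix $o\in R_\infty$.

For $\chi\in\widehat A$ define $u_{\chi j}\in[0,1)$ by $\chi(\sigma_j)=\mathbf e(u_{\chi j})$, and put
$$t_\chi=\sum_ju_{\chi j}\in\mathbb Z,\qquad w_\chi=\prod_j(z-\lambda_j)^{u_{\chi j}}.$$
Then $w_\chi$ is a meromorphic function on $X$ with $w_\chi(ax)=\chi(a)w_\chi(x)$. We normalize such products to have leading coefficient $1$ at $o$. The differentials
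$$z^l\,dz/w_\chi\qquad(\chi\ne1,\ 0\le l\le t_\chi-2)\tag{1}$$
form a basis of $H^0(K_X)$ [KZ, §1].

Fix a *marking*, that is, a symplectic homology basis $\mathfrak a_k,\mathfrak b_k$ represented by simple closed curves. Let $C$ be the matrix of $\mathfrak a$-periods of (1), let $v_1,\dots,v_g$ be the normalized differentials, and let $\tau$ be the period matrix. For $e=(\alpha,\beta)\in\mathbb R^{2g}$ put
$$\theta[e](\zeta)=\sum_{k\in\mathbb Z^g+\alpha}\mathbf e\big(\tfrac12k\cdot\tau k+k\cdot(\zeta+\beta)\big),\qquad \vartheta[e]=\mathbf e(-\tfrac12\alpha\cdot\beta)\,\theta[e].$$

Call $p\in\mathbb Q^r$ *admissible* if $\sum p_j=0$ and $m_jp_j+\frac{m_j-1}2\in\mathbb Z$ for all $j$. Put
$$D_p=\sum_j\Big(m_jp_j+\frac{m_j-1}2\Big)R_j-R_\infty .$$
By Riemann–Hurwitz, $\deg D_p=g-1$. Every invariant divisor of degree $g-1$ is linearly equivalent to some $D_p$, because every fibre is equivalent to $m_1R_1$.

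Let $\Delta$ be Riemann's theta characteristic for the marking. Choose $e_p=(\alpha,\beta)$ so that $\tau\alpha+\beta$ represents the Abel–Jacobi image of $\Delta-D_p$. The opposite sign convention only replaces $\zeta$ by $-\zeta$.

Define $q_{\chi j}\in(-\frac12,\frac12)$ by $q_{\chi j}\equiv p_j+u_{\chi j}\pmod 1$, and put
$$d_\chi=-\sum_jq_{\chi j}\in\mathbb Z,\qquad \varphi_\chi=\prod_j(z-\lambda_j)^{q_{\chi j}-p_j}\in\mathbb C(z)\,w_\chi .$$
List the functions $z^k\varphi_\chi$ $(0\le k<d_\chi)$ as $f_1,\dots,f_h$. List the functions $z^k/\varphi_\chi$ $(0\le k<-d_\chi)$ as $f_1^*,\dots,f_h^*$. By Lemma 1 below, both lists have length $h=h^0(D_p)$, and each $f_if_j^*\,dz$ is holomorphic. Define an $h\times h$ matrix of linear forms by
$$M_{ij}(\zeta)=\sum_{k=1}^g\zeta_k\oint_{\mathfrak a_k}f_if_j^*\,dz .$$
Finally, put
$$\gamma_{ij}(p)=\sum_{\chi\in\widehat A}\Big(q_{\chi i}q_{\chi j}+\frac12u_{\chi i}u_{\chi j}\Big),\qquad \kappa=\Big(n^{-2g-2}\prod_{j=1}^rm_j^{\,n/m_j}\Big)^{1/8},$$
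$$T_p=\kappa\,\Big(\frac{\det C}{(2\pi)^g}\Big)^{1/2}\prod_{i<j}(\lambda_i-\lambda_j)^{\gamma_{ij}(p)}.$$
Any branches of the roots may be used. By Lemma 1, $T_p^{8m}$ is unambiguous.

### 1.3 New results

**Theorem A.** *For every abelian cover, every marking and every admissible $p$,*
$$\boxed{\ \vartheta[e_p](\zeta)=\varepsilon\,T_p\,n^{-h}\det M(\zeta)+O(|\zeta|^{h+1}),\qquad\varepsilon^{16m}=1.\ }$$
*In particular, $\vartheta[e_p](0)=\varepsilon T_p$ when $D_p$ is non-special.*

Thus $\alpha_e$ is $\kappa^{4m}(2\pi)^{-2mg}$ times a root of unity, and a power of it is independent of $e$, as conjectured in [KZ]. For fully ramified $Z_n$ curves, $\kappa=n^{-(n-2)(r-2)/8}$.

For ratios of theta constants we control the root of unity more precisely.

**Theorem B.** *Let $N=2m^2$ for even $m$ and $N=4m^2$ for odd $m$. If $D_p$ and $D_{p'}$ are non-special, then*
$$\Big(\frac{\theta[e_{p'}](0)}{\theta[e_p](0)}\Big)^N=\prod_{i<j}(\lambda_i-\lambda_j)^{N(\gamma_{ij}(p')-\gamma_{ij}(p))}.$$

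**Theorem C.** *The conclusion of [Z, Theorem 5.6] holds, with the exponent stated there, without assuming [Z, Conjecture 5.3]. That conjecture fails for a family of $Z_7$ curves of genus $12$.*

**Method.** We double the cover, obtaining a curve $Y_s$ branched at the points $\lambda_j$ and $\lambda_j+s$. The doubled divisor is non-special for every $p$. As $s\to0$, the curve breaks into rational components, and its Thomae constant is found by counting spanning trees. As $s\to\infty$, it breaks into two copies of $X$, and Fay's identity gives the square of the desired Taylor coefficient.

The variational step (Proposition 5) is the theorem of [KZ]. We include a short proof following the method of [Na]. Evaluating Thomae constants by degeneration goes back to [F] and [MT].

## 2. Preliminaries

**Lemma 1.**

1. $\sum_\chi q_{\chi j}=0$ and $\sum_\chi q_{\chi j}^2=\frac12\sum_\chi u_{\chi j}u_{\bar\chi j}$.
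2. The $f_i$ form a basis of $H^0(D_p)$, and the $f_i^*dz$ form a basis of $H^0(K_X-D_p)$.
3. $4m\gamma_{ij}(p)\in\mathbb Z$.

*Proof.* (1) As $\chi$ varies, each of $m_ju_{\chi j}$ and $m_jq_{\chi j}+\frac{m_j-1}2$ is equidistributed on $\{0,\dots,m_j-1\}$. This gives the first identity, and shows that both sides of the second equal $n(m_j^2-1)/(12m_j^2)$.

(2) Both spaces split into eigenspaces for $A$. The eigenvectors have the form $P(z)\varphi_\chi$ and $P(z)dz/\varphi_\chi$ respectively, with $P$ rational. The conditions over $\lambda_j$ read
$$m_j\operatorname{ord}_{\lambda_j}P+\tfrac{m_j-1}2\pm m_jq_{\chi j}\ge0.$$
Together with the conditions at the other finite points, they say that $P$ is a polynomial. The condition at infinity is $\deg P<\pm d_\chi$. The two dimensions agree because $\sum d_\chi=0$.

(3) We have $p_i,q_{\chi i}\in\frac1{2m}\mathbb Z$, $\sum_\chi u_{\chi i}\in\frac12\mathbb Z$ and $m\mid n$. Hence, modulo $\frac1{4m}\mathbb Z$,
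$$\sum_\chi q_{\chi i}q_{\chi j}\equiv\sum_\chi(p_i+u_{\chi i})(p_j+u_{\chi j})\equiv\sum_\chi u_{\chi i}u_{\chi j}.$$
It remains to show that $6m\sum_\chi u_{\chi i}u_{\chi j}\in\mathbb Z$. Write $\widehat A=\prod\mathbb Z/n_\mu$, with coordinates $0\le k_\mu<n_\mu$. Modulo $\mathbb Z$, each $u_{\chi i}$ is a fixed integer combination of the $k_\mu/n_\mu$. So it suffices to treat the sums $6m\sum_\chi k_\mu k_\nu/(n_\mu n_\nu)$. They equal
$$\frac m{n_\mu}\frac n{n_\mu}(n_\mu-1)(2n_\mu-1)\quad(\mu=\nu),\qquad \frac{3n}{n_\mu n_\nu}(n_\mu-1)\frac{m(n_\nu-1)}2\quad(\mu\ne\nu),$$
and these are integers. ∎

Let $\mathfrak c$ be a smooth simple closed curve on $X$ avoiding the $R_j$ and $R_\infty$. Let $\operatorname{rot}\mathfrak c$ be the turning number of the plane curve $z(\mathfrak c)$, and let $\operatorname{wind}_j\mathfrak c$ be its winding number about $\lambda_j$. Put
$$\rho_p(\mathfrak c)=\mathbf e\Big(\frac{1+\operatorname{rot}\mathfrak c}2+\sum_jp_j\operatorname{wind}_j\mathfrak c\Big).$$

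**Lemma 2.** *If $e_p=(\alpha,\beta)$, then $\mathbf e(\alpha_k)=\rho_p(\mathfrak a_k)$ and $\mathbf e(-\beta_k)=\rho_p(\mathfrak b_k)$. Consequently $e_p\in\frac1{2m}\mathbb Z^{2g}$, $e_{p'}-e_p\in\frac1m\mathbb Z^{2g}$, and $e_{-p}\equiv-e_p$. Moreover, $e_p$ can be kept constant when the $\lambda_j$ move.*

*Proof.* Let $\eta$ be a non-zero meromorphic section of the spin bundle $\Delta$. Continuation along $\mathfrak c$ multiplies $\sqrt{\eta^2(\dot{\mathfrak c})}$ by a sign $-(-1)^{Q(\mathfrak c)}$. By Johnson's theorem [J], $Q$ is a quadratic form on $H_1(X,\mathbb Z/2)$. This construction is an affine bijection from spin bundles to quadratic forms, and it takes the parity of $h^0$ to the Arf invariant.

The spin bundle with half-integral characteristic $(\alpha',\beta')$ has parity $4\alpha'\cdot\beta'$. Translating $Q$ by the class dual to $\mathfrak c$ changes its Arf invariant by $Q(\mathfrak c)$. Hence $Q(\mathfrak a_k)=Q(\mathfrak b_k)=0$.

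It follows that the multiplicative function $\prod(z-\lambda_j)^{p_j}\sqrt{dz/\eta^2}$ has multipliers $\rho_p(\mathfrak a_k)$ and $\rho_p(\mathfrak b_k)$. Its divisor is $D_p-\operatorname{div}\eta$. By Abel's theorem, a multiplicative function with multipliers $\mathbf e(\alpha_k),\mathbf e(-\beta_k)$ has a divisor with image $-\tau\alpha-\beta$. ∎

Put $\langle(\alpha,\beta),(\alpha',\beta')\rangle=\alpha\cdot\beta'-\alpha'\cdot\beta$. The defining series gives
$$\vartheta[e+\ell]=\pm\,\mathbf e(\tfrac12\langle e,\ell\rangle)\,\vartheta[e]\qquad(\ell\in\mathbb Z^{2g}),\tag2$$
with a sign depending only on $\ell$.

A change of marking replaces the characteristic $e$ of a divisor class by $Le+\ell/2$, where $L\in\mathrm{Sp}_{2g}(\mathbb Z)$ and $\ell\in\mathbb Z^{2g}$. Written in terms of $\vartheta$, the theta transformation formula [I] reads
$$\vartheta[Le+\ell/2](0,\tilde\tau)=c\,\Big(\frac{\det\tilde C}{\det C}\Big)^{1/2}\mathbf e(\tfrac14\langle Le,\ell\rangle)\,\vartheta[e](0,\tau),\qquad c^8=1.\tag3$$
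Here $L,\ell,c$ are independent of $e$. Since $e_p\in\frac1{2m}\mathbb Z^{2g}$, we obtain the following.

**Lemma 3.** *The number $\vartheta[e_p](0)^{8m}/T_p^{8m}$ depends neither on the marking nor on the representative $e_p$.* ∎

## 3. Non-special divisors

In this section $h=0$, that is, all $d_\chi$ vanish. Write $e=e_p$. Call a point *ordinary* if it lies outside $R_\infty$ and the $R_j$. For ordinary $x$ put
$$\nabla_x=\sum_k\frac{v_k}{dz}(x)\,\frac{\partial}{\partial\zeta_k}.$$
Let $B(x,y)\,dz(x)dz(y)$ be the fundamental bidifferential, with a double pole on the diagonal and zero $\mathfrak a$-periods. Define
$$S(x,y)=\frac1n\sum_\chi\frac{\varphi_\chi(x)}{\varphi_\chi(y)}\,\frac1{z(x)-z(y)},$$
and set $S(x,x)=0$ by convention.

**Lemma 4.** *Let $x_1,\dots,x_k$ be ordinary points with distinct $z$-values. Then*
$$\sum_{\mathcal P}\ \prod_{\{\mu,\nu\}\in\mathcal P}B(x_\mu,x_\nu)\Big(\prod_{\mu\ \mathrm{unpaired}}\nabla_{x_\mu}\Big)\vartheta[e](0)=\vartheta[e](0)\,\det\big(S(x_\mu,x_\nu)\big),\tag4$$
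*where $\mathcal P$ runs over all collections of disjoint pairs in $\{1,\dots,k\}$, including the empty one.*

*Proof.* Trivialize half-differentials locally by $\sqrt{dz}$. The prime form satisfies $E(x,y)=\delta+O(\delta^3)$, where $\delta=z(x)-z(y)$. The Szegő kernel is
$$\mathcal S(x,y)=\frac{\theta[e](\int_y^xv)}{\theta[e](0)E(x,y)}.$$
Put $\Pi=\prod(z-\lambda_j)^{p_j}$. By the proof of Lemma 2, $\mathcal S(\cdot,y)$ and $\Pi\sqrt{dz}$ have the same multipliers relative to $\Delta$. Their quotient therefore lies in the one-dimensional space $H^0(D_p+y)$.

The function $S(\cdot,y)$ lies in the same space. Indeed, the conditions at $R_j$ and $R_\infty$ follow as in Lemma 1, and the residue at $ay$ vanishes for $a\neq1$ because $\sum_\chi\chi(a)=0$. Comparing residues at $y$ gives
$$\mathcal S(x,y)=S(x,y)\,\Pi(x)/\Pi(y).$$
Since $\sum_\chi q_{\chi j}=0$, it follows that $\mathcal S(x,y)=1/\delta+O(\delta)$ near the diagonal.

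Fay's identity [F, Corollary 2.19] states that
$$\frac{\theta[e]\big(\sum_\mu\int_{x_\mu}^{y_\mu}v\big)}{\prod_\mu E(y_\mu,x_\mu)}\prod_{\mu<\nu}\frac{E(y_\mu,y_\nu)E(x_\mu,x_\nu)}{E(y_\mu,x_\nu)E(x_\mu,y_\nu)}=\theta[e](0)\det\big(\mathcal S(y_\mu,x_\nu)\big).$$
Take $y_\mu$ near $x_\mu$ and put $\delta_\mu=z(y_\mu)-z(x_\mu)$. Modulo $\delta_\mu^2$ and $\delta_\nu^2$, the $(\mu,\nu)$ cross-ratio equals $1+\delta_\mu\delta_\nu B(x_\mu,x_\nu)$. Multiply both sides by $\prod\delta_\mu$ and take the coefficient of $\prod\delta_\mu$. The factors $\Pi$ cancel in the determinant, and (4) results. ∎

**Proposition 5** (cf. [KZ]). *If $h=0$, then $\vartheta[e_p](0)^{8m}/T_p^{8m}$ is non-zero and independent of $\lambda_1,\dots,\lambda_r$.*

*Proof.* Non-vanishing is Riemann's theorem. Let $\partial_j=\partial/\partial\lambda_j$ at fixed $z$, and let $\operatorname{Res}_j$ denote the sum of the residues at the points of $R_j$.

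Rauch's formula is $\partial_j\tau_{kl}=2\pi i\operatorname{Res}_j(v_kv_l/dz)$. It follows from the bilinear relations, because $\partial_jv_k$ has zero $\mathfrak a$-periods and has poles only on $R_j$, with the principal parts of $-d(v_k/dz)$. Together with the heat equation, it gives
$$\partial_j\log\vartheta[e](0)=\frac12\operatorname{Res}_j\frac{\nabla_x^2\vartheta[e](0)}{\vartheta[e](0)}\,dz(x).\tag5$$

Put $Q_\chi=\sum_iq_{\chi i}/(z-\lambda_i)$ and $U_\chi=\sum_iu_{\chi i}/(z-\lambda_i)$. Write $B(x,y)=\delta^{-2}+b(y)+O(\delta)$. Letting the two points collide in the case $k=2$ of (4), and using $\sum Q_\chi=0$, we get
$$\frac{\nabla_x^2\vartheta[e](0)}{\vartheta[e](0)}=\frac1n\sum_\chi Q_\chi^2-b.\tag6$$

To compute $\operatorname{Res}_j b\,dz$, consider
$$W(x,y)=\frac{\partial}{\partial z(y)}\Big(\frac1n\sum_\chi\frac{w_\chi(y)}{w_\chi(x)}\frac1{z(x)-z(y)}\Big).$$
For ordinary $y$, the differential $W(x,y)dz(x)$ is holomorphic except at $x=y$. There,
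$$W=\delta^{-2}-\frac1{2n}\sum_\chi(U_\chi'+U_\chi^2)+O(\delta).$$
So $(W-B)dz(x)$ is holomorphic in $x$ and is determined by its $\mathfrak a$-periods. Setting $x=y$ yields
$$-\Big(\frac1{2n}\sum_\chi(U_\chi'+U_\chi^2)+b\Big)dz(y)=\sum_kv_k(y)\oint_{\mathfrak a_k}W(x,y)\,dz(x).\tag7$$

For a holomorphic differential $\omega$, put $(\mathcal W\omega)(x)=dz(x)\operatorname{Res}_jW(x,y)\omega(y)$, with residues taken in $y$. Applying $\operatorname{Res}_j$ to the right side of (7) gives $\operatorname{tr}(C^{-1}C_1)$, where $C_1$ is the matrix of $\mathfrak a$-periods of the images of (1) under $\mathcal W$.

For $\omega=z^ldz/w_\chi$, integration by parts and orthogonality of characters give
$$\mathcal W\omega=\frac{u_{\chi j}\lambda_j^l}{z-\lambda_j}\frac{dz}{w_\chi},\qquad\text{whereas}\qquad\partial_j\omega=\frac{u_{\chi j}z^l}{z-\lambda_j}\frac{dz}{w_\chi}.$$
The difference is a combination of the $z^{l'}dz/w_\chi$ with $l'<l$, so it contributes nothing to the trace. Hence $\operatorname{tr}(C^{-1}C_1)=\partial_j\log\det C$, and (7) gives
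$$-\operatorname{Res}_jb\,dz=\partial_j\log\det C+\sum_{i\ne j}\frac{\sum_\chi u_{\chi i}u_{\chi j}}{\lambda_j-\lambda_i}.$$
Substituting into (5) and (6),
$$\partial_j\log\vartheta[e](0)=\frac12\partial_j\log\det C+\sum_{i\ne j}\frac{\gamma_{ij}(p)}{\lambda_j-\lambda_i}=\partial_j\log T_p.\qquad∎$$

## 4. The doubled cover

Now let $p$ be any admissible vector. For $s\notin\{\lambda_i-\lambda_j\}$ define
$$Y_s=\overline{\{(x,x')\in X\times X:\ z(x)-z(x')=s\}}\,\big/A,$$
where $A$ acts diagonally. Write $z=z(x)$ and $z'=z(x')=z-s$.

The action of $A$ on the first factor makes $z:Y_s\to\mathbb P^1$ an $A$-cover. Its monodromy is $\sigma_j$ at $\lambda_j$ and $\sigma_j^{-1}$ at $\lambda_j+s$. It is smooth and connected, of genus $G=2g+n-1$.

We use the base point $(o,o)$ and the admissible vector $(p,-p)$, and attach the label $Y$ to the associated objects. Then
$$u^Y_\chi=(u_\chi,u_{\bar\chi}),\quad q^Y_\chi=(q_\chi,-q_\chi),\quad w^Y_\chi=w_\chi(x)w_{\bar\chi}(x'),\quad\varphi_\chi^Y=\frac{\varphi_\chi(x)}{\varphi_\chi(x')},$$
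$$\kappa_Y^{-4}=n^{G+1}\prod_{j=1}^rm_j^{-n/m_j}.\tag8$$
All $d_\chi^Y$ vanish, so Section 3 applies to $Y_s$. Write $\vartheta_Y$ for its theta function with characteristic $e_{(p,-p)}$. We let $s$ tend to $0$ and to $\infty$ along an open ray avoiding the numbers $\lambda_i-\lambda_j$.

### Standard facts on degenerations

Consider a proper flat family of smooth curves degenerating to a nodal curve with dual graph $\Gamma$. Choose markings of the normalized components and a spanning tree of $\Gamma$. Complete these to a marking of the nearby fibres by adding one pair of cycles for each edge outside the tree, with the vanishing cycle as its $\mathfrak a$-cycle. We use the following facts; see [F, Chapter III] and [HN].

**(D1)** Away from the nodes, the $v_k$ converge locally uniformly, and so does the fundamental bidifferential off the diagonal. If the index $k$ belongs to a component, then $v_k$ tends to the corresponding normalized differential on that component and to $0$ on the others.

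**(D2)** The block of $\tau$ belonging to the components tends to the direct sum of their period matrices. The mixed block is bounded. The least eigenvalue of the imaginary part of the remaining block tends to $\infty$.

Dominated convergence in the theta series then gives:

**(D3)** Fix a characteristic $(\alpha,\beta)$. If $\alpha_k=0$ for all the vanishing cycles in the marking, then $\vartheta[\alpha,\beta]$ converges locally uniformly to the product of the corresponding functions $\vartheta$ of the components. If one of these $\alpha_k$ is not an integer, it converges to $0$.

The residues of a limiting differential form a *flow*, an element of $H_1(\Gamma,\mathbb C)\subset\mathbb C^{\mathrm{edges}}$. Given a basis $F_1,F_2,\dots$ of the flows, let $\mathcal D$ be the determinant of their values on the edges outside the tree. These values are integral coordinates on $H_1(\Gamma,\mathbb Z)$, and the Gram determinant of that lattice is the number of spanning trees [BHN]. Hence
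$$|\mathcal D|^2=\frac{\text{Hermitian Gram determinant of the }F_i}{\#\{\text{spanning trees of }\Gamma\}}.\tag9$$
If complex conjugation permutes the $F_i$, then $\overline{\mathcal D}=\pm\mathcal D$, so $\mathcal D^4=|\mathcal D|^4$.

## 5. The limit $s\to0$

**Proposition 6.** $\vartheta_Y(0)^{8m}=T_Y^{8m}$.

*Proof.* **The limit curve.** Blow up the $(z,s)$-surface at the points $(\lambda_j,0)$. The cover is generated by products of roots of the functions $(z-\lambda_j-s)/(z-\lambda_j)$, and these functions are units at the nodes of the central fibre. So the cover extends to a nodal family.

Its central fibre consists of lines $L_a$ $(a\in A)$ and, for each $j$, one further curve for each coset of $\langle\sigma_j\rangle$. This curve is a cyclic cover of the exceptional line branched at two points, so it is rational. It meets the lines $L_a$ with $a$ in its coset. Thus $\Gamma$ has vertex set $A\sqcup\bigsqcup_jA/\langle\sigma_j\rangle$ and edge set $A\times\{1,\dots,r\}$.

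**Periods.** Let $J_\chi=\{j:\chi(\sigma_j)\ne1\}$, so that $|J_\chi|=t_\chi+t_{\bar\chi}$. Let $V_\chi$ be the Vandermonde determinant of $(\lambda_j)_{j\in J_\chi}$. On $L_a$, the basis (1) of $Y_s$ tends to
$$\bar\chi(a)\,\frac{z^l\,dz}{\prod_{j\in J_\chi}(z-\lambda_j)},\qquad0\le l\le|J_\chi|-2 .$$
Put $j_\chi=\min J_\chi$. On $L_1$, the matrix of residues of these forms at the points $\lambda_j$, $j\in J_\chi\setminus\{j_\chi\}$, has determinant $\pm V_\chi^{-1}$. Therefore
$$\det C_Y\longrightarrow\pm(2\pi i)^G\,\mathcal D\prod_{\chi\ne1}V_\chi^{-1},\tag{10}$$
where $\mathcal D$ is the determinant attached to the flows
$$F_{\chi,j}(a,i)=\bar\chi(a)(\delta_{ij}-\delta_{ij_\chi}),\qquad\chi\ne1,\quad j\in J_\chi\setminus\{j_\chi\}.$$
Conjugation permutes these flows. Flows with different $\chi$ are orthogonal, and the block belonging to $\chi$ has Gram determinant $n^{|J_\chi|-1}|J_\chi|$. So the full Gram determinant is $n^G\prod_{\chi\ne1}|J_\chi|$.

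**Spanning trees.** Decompose the Laplacian of $\Gamma$ under $A$. The $\chi$-block has an orthonormal basis consisting of one vector supported on $A$ and one supported on $A/\langle\sigma_j\rangle$ for each $j\notin J_\chi$. Its diagonal entries are $r$ and the $m_j$. Its other non-zero entries are the numbers $-\sqrt{m_j}$ in the first row and column.

For $\chi\ne1$, the determinant is $|J_\chi|\prod_{j\notin J_\chi}m_j$. For $\chi=1$, the product of the non-zero eigenvalues is the sum of the principal $r\times r$ minors, which is $(1+\sum 1/m_j)\prod m_j$.

The graph has $n(1+\sum1/m_j)$ vertices, and exactly $n/m_j$ characters are trivial on $\sigma_j$. By the matrix-tree theorem, the number of spanning trees is
$$\frac1n\prod_{\chi\ne1}|J_\chi|\prod_jm_j^{n/m_j}.$$
By (8) and (9), $|\mathcal D|^2=\kappa_Y^{-4}$. Hence $\mathcal D^4=\kappa_Y^{-8}$.

**The difference product.** The exponent in $T_Y$ of the pair $(\lambda_j,\lambda_j+s)$ is
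$$\sum_\chi\big(-q_{\chi j}^2+\tfrac12u_{\chi j}u_{\bar\chi j}\big)=0,$$
by Lemma 1. For $i<j$, the exponents of the four pairs that tend to $(\lambda_i,\lambda_j)$ add up to
$$\frac12\sum_\chi(u_{\chi i}+u_{\bar\chi i})(u_{\chi j}+u_{\bar\chi j})=\frac12\#\{\chi:\ i,j\in J_\chi\}.$$
All exponents in $T_Y^{8m}$ are even integers, so its difference product tends to $\prod V_\chi^{4m}$. With (10), this gives
$$T_Y^{8m}\longrightarrow\kappa_Y^{8m}\mathcal D^{4m}=1.$$

By Proposition 5, $\vartheta_Y(0)^{8m}/T_Y^{8m}$ is a non-zero constant. So $\vartheta_Y(0)$ does not tend to $0$, and by (D3) its characteristic has $\alpha\in\mathbb Z^G$. By Lemma 3 we may take $\alpha=0$. All components are rational, so (D3) now gives $\vartheta_Y(0)\to1$. The constant is therefore $1$. ∎

By Lemma 3, Proposition 6 holds for every marking of $Y_s$.

## 6. The limit $s\to\infty$: proof of Theorem A

As $s\to\infty$, the curve $z-z'=s$ in $\mathbb P^1\times\mathbb P^1$ degenerates to two lines meeting at $(\infty,\infty)$. The map $(X\times X)/A\to\mathbb P^1\times\mathbb P^1$ is unramified over that point. So $Y_s$ degenerates to two copies of $X$, namely $\{(x,o)\}$ and $\{(o,x)\}$, meeting in the $n$ nodes $(ao,o)$. Give both copies the given marking of $X$.

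For large $\xi$, let $o(\xi)$ be the point near $o$ at which $z=\xi$. An ordinary point $x\in X$ determines two points of $Y_s$,
$$x^+=\big(x,\ o(z(x)-s)\big),\qquad x^-=\big(o(z(x)+s),\ x\big).$$
They tend to $x$ on the first and second copy respectively. Put
$$\Lambda_\pm=\sum_{\pm d_\chi>0}d_\chi^2,\qquad\Lambda=\Lambda_++\Lambda_- .$$

### Step 1. The theta function

Apply Lemma 2 to $Y_s$. The cycles on the two copies give the characteristics $e_p$ and $-e_p$. A vanishing cycle projects to a circle enclosing all the $\lambda_j$ and none of the $\lambda_j+s$. It therefore has $\rho=\mathbf e(1+\sum p_j)=1$. So, for a suitable representative of the characteristic, (D3) gives
$$\vartheta_Y(\zeta,\zeta',\zeta'')\longrightarrow\vartheta[e_p](\zeta)\,\vartheta[e_p](-\zeta')\tag{11}$$
locally uniformly on $\mathbb C^g\times\mathbb C^g\times\mathbb C^{n-1}$.

### Step 2. The Thomae factor

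We claim that
$$(s^\Lambda T_Y)^{8m}\longrightarrow T_p^{16m}.\tag{12}$$

Fix $\chi\ne1$ and write $t=t_\chi$, $\bar t=t_{\bar\chi}$. In the basis (1) of $Y_s$, replace the monomials $1,z,\dots,z^{t+\bar t-2}$ by
$$z^lz'^{\,\bar t}\ \ (0\le l\le t-2),\qquad z^tz'^{\,l}\ \ (0\le l\le\bar t-2),\qquad z^{t-1}z'^{\,\bar t}-z^tz'^{\,\bar t-1}.$$
This change of basis has determinant $\pm s^{t\bar t}$. To see this, adjoin the monic polynomial $z^{t-1}z'^{\,\bar t}$ of the next degree. The determinant becomes, up to sign, the resultant of $z^t$ and $(z-s)^{\bar t}$.

The differentials of the first type tend to $z^ldz/w_\chi$ on the first copy and to $0$ on the second. Those of the second type tend to $0$ on the first copy and to $z^ldz/w_{\bar\chi}$ on the second. The last one converges on both copies. Its limit on the first is $z^{t-1}dz/w_\chi$, which has residue $-\bar\chi(a)$ at $ao$.

The limiting period matrix is thus block triangular, and
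$$s^{\sum_\chi t_\chi t_{\bar\chi}}\det C_Y\longrightarrow\pm(\det C)^2(2\pi i)^{n-1}\mathcal D'.$$
Here $\mathcal D'$ is attached to the flows $a\mapsto\bar\chi(a)$, $\chi\ne1$, on the graph with two vertices and $n$ edges. Their Gram determinant is $n^{n-1}$ and there are $n$ spanning trees. By (9), $\mathcal D'^4=n^{2n-4}$.

In the difference product of $T_Y$, the pairs $(\lambda_i,\lambda_j)$ and $(\lambda_i+s,\lambda_j+s)$ both have exponent $\gamma_{ij}(p)$. The exponents of the mixed pairs add up to $-\Lambda+\frac12\sum_\chi t_\chi t_{\bar\chi}$. Finally, (8) and $G=2g+n-1$ give $\kappa_Y^8\,n^{2n-4}=\kappa^{16}$. Together these prove (12).

If $h=0$, then (11), (12) and Proposition 6 already prove Theorem A. Assume from now on that $h\ge1$.

### Step 3. The Szegő determinant

Choose ordinary points $x_1,\dots,x_h\in X$ with distinct values $z_\mu=z(x_\mu)$. Put
$$\Psi=\det\big(f_i(x_\mu)\big)\det\big(f_i^*(x_\mu)\big).$$
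Let $\mathbf S$ be the $2h\times2h$ matrix of $S_Y$ at the points $x_1^+,\dots,x_h^+,x_1^-,\dots,x_h^-$. We claim that
$$s^{-\Lambda}\det\mathbf S\longrightarrow\pm n^{-2h}\Psi^2.\tag{13}$$

Write $\varphi_\chi(o(\xi))=\xi^{-d_\chi}\Phi_\chi(1/\xi)$, where $\Phi_\chi$ is holomorphic near $0$ and $\Phi_\chi(0)=1$. The formula for $\varphi^Y_\chi$ shows that the two diagonal blocks of $\mathbf S$ are bounded. For the upper right block it gives
$$S_Y(x_\mu^+,x_\nu^-)=\frac1n\sum_\chi(-1)^{d_\chi+1}s^{2d_\chi-1}\varphi_\chi(x_\mu)\varphi_\chi(x_\nu)\,H_\chi\Big(\frac{z_\mu}s,\frac{z_\nu}s;\frac1s\Big),$$
where
$$H_\chi(U,V;\epsilon)=\frac{(1-U)^{d_\chi}(1+V)^{d_\chi}}{(1-U+V)\,\Phi_\chi\big(\frac{-\epsilon}{1-U}\big)\Phi_\chi\big(\frac\epsilon{1+V}\big)}=\sum_{k,l\ge0}H_{\chi,kl}(\epsilon)U^kV^l$$
is holomorphic near the origin.

Since $1-U+V=(1-U)(1+V)+UV$, we have
$$H_\chi(U,V;0)=\sum_{k\ge0}(-1)^k\,U^k(1-U)^{d_\chi-k-1}\,V^k(1+V)^{d_\chi-k-1}.$$
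So the matrix $(H_{\chi,kl}(0))$ is the product of a lower unitriangular matrix, the diagonal matrix with entries $(-1)^k$, and an upper unitriangular matrix. All its leading principal minors are $\pm1$.

Now rewrite the entry as
$$\frac1n\sum_{\chi,k,l}\Big[s^{d_\chi-k-\frac12}z_\mu^k\varphi_\chi(x_\mu)\Big]\,(-1)^{d_\chi+1}H_{\chi,kl}(1/s)\,\Big[s^{d_\chi-l-\frac12}z_\nu^l\varphi_\chi(x_\nu)\Big].$$
Truncating at $k,l\le K$, with $K$ large, changes every minor by $o(1)$. After truncation the block is a product of three finite matrices, and we apply the Cauchy–Binet formula.

Give the index $(\chi,k)$ the weight $d_\chi-k-\frac12$, which is never zero. The Cauchy–Binet term belonging to index sets $I,I'$ is $O(|s|^{\mathrm{wt}(I)+\mathrm{wt}(I')})$. Among index sets of all sizes, the total weight is uniquely maximized by
$$I_0=\{(\chi,k):0\le k<d_\chi\}.$$
This set has $h$ elements and weight $\Lambda_+/2$. It follows that every minor of size less than $h$ is $o(|s|^{\Lambda_+})$, and that the determinant of the block is
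$$\pm n^{-h}s^{\Lambda_+}\big(\det(f_i(x_\mu))^2+o(1)\big).$$

Up to sign and transposition, the lower left block has the same form, with $\varphi_\chi,\Phi_\chi,d_\chi$ replaced by $1/\varphi_\chi,1/\Phi_\chi,-d_\chi$. So the same statements hold for it with $\Lambda_-$ and the $f_i^*$.

In the Laplace expansion of $\det\mathbf S$, every term other than the product of these two determinants is a bounded factor times a product of smaller minors of the two blocks. Such a term is $o(|s|^\Lambda)$. This proves (13).

### Step 4. Conclusion

Apply (4) on $Y_s$ at the $2h$ points $x_\mu^\pm$ and let $s\to\infty$.

By Riemann's singularity theorem, $\vartheta[e_p]$ vanishes to order $h$ at $0$. So the limit in (11) vanishes to order $2h$. The values of $B$ are bounded by (D1). Hence all terms with $\mathcal P\ne\emptyset$ tend to $0$, because they involve fewer than $2h$ derivatives. By (D1) and (11), the remaining term tends to
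$$(-1)^h\big(\nabla_{x_1}\cdots\nabla_{x_h}\vartheta[e_p](0)\big)^2 .$$

By Proposition 6, (12) and (13), the $8m$-th power of the right side of (4) tends to $(T_pn^{-h}\Psi)^{16m}$. Therefore
$$\big(\nabla_{x_1}\cdots\nabla_{x_h}\vartheta[e_p](0)\big)^{16m}=(T_p\,n^{-h}\Psi)^{16m}.$$
Both expressions in parentheses are holomorphic on the connected manifold of allowed tuples $(x_1,\dots,x_h)$, and $\Psi\not\equiv0$. So there is a single $16m$-th root of unity $\varepsilon$ with
$$\nabla_{x_1}\cdots\nabla_{x_h}\vartheta[e_p](0)=\varepsilon\,T_p\,n^{-h}\Psi.\tag{14}$$

On the other hand, $\nabla_xM_{ij}=f_i(x)f_j^*(x)$. Expanding the determinant gives
$$\nabla_{x_1}\cdots\nabla_{x_h}\det M=\Psi .$$
The vectors $\nabla_x$ span $\mathbb C^g$. So (14) says that the degree-$h$ Taylor term of $\vartheta[e_p]$ and the polynomial $\varepsilon T_pn^{-h}\det M$ have the same polarization. They are therefore equal, which proves Theorem A. ∎

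**Examples** (not used in the proofs). For $n=2$ we have $\kappa=1$, and the case $h=0$ is Thomae's original formula. For $n=2$ and $r=4$, the cases $h=0$ and $h=1$ together give Jacobi's identity $\theta_1'=\pi\theta_2\theta_3\theta_4$, up to a root of unity.

Two examples that are not fully ramified are the genus one cyclic covers with $(m_1,m_2,m_3)=(4,4,2)$ and $(6,3,2)$. In the limit $(\lambda_1,\lambda_2,\lambda_3)\to(0,1,\infty)$, Theorem A reads $|\theta_1'(0)|=\kappa\,\omega^{3/2}/(n\sqrt{2\pi})$, where $\omega$ is the shortest period. The table compares this with the classical value $2\pi|\eta(\tau)|^3$, where $\eta$ is Dedekind's function and $\mathrm B$ is Euler's beta function.

| $n$ | $\tau$ | $\kappa^8$ | $\omega$ | Theorem A | classical value |
|---|---|---|---|---|---|
| 4 | $i$ | $1/4$ | $\sqrt2\,\mathrm B(\frac14,\frac14)$ | 2.8487 | 2.8487 |
| 6 | $\mathbf e(1/3)$ | $1/3$ | $\sqrt3\,\mathrm B(\frac16,\frac13)$ | 3.2240 | 3.2240 |

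## 7. Proof of Theorem B

Put $e=e_p=(\alpha,\beta)$ and $\eta=e_{p'}-e_p=(\eta',\eta'')$. By Lemma 2, $\eta\in\frac1m\mathbb Z^{2g}$. Define
$$Z=\mathbf e(-\tfrac12\langle\eta,e\rangle)\,\frac{\vartheta[e+\eta](0)}{\vartheta[e](0)}=\mathbf e\big(-\eta'\cdot\beta-\tfrac12\eta'\cdot\eta''\big)\frac{\theta[e+\eta](0)}{\theta[e](0)}.\tag{15}$$

By (2), $Z$ is unchanged when $e$ is shifted by an integer vector. When $\eta$ is shifted by an integer vector, $Z$ is multiplied by a $2m$-th root of unity. By (3), $Z$ is unchanged by a change of marking. Hence $Z^{2m}$ is a single-valued holomorphic function on the connected space of tuples $\lambda=(\lambda_1,\dots,\lambda_r)$ of distinct points.

By Theorem A, locally
$$Z^{2m}=c\prod_{i<j}(\lambda_i-\lambda_j)^{2m(\gamma_{ij}(p')-\gamma_{ij}(p))},$$
where $c$ is a root of unity. Single-valuedness forces the exponents to be integers, so the identity holds globally.

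The cover with branch values $\bar\lambda$ is the complex conjugate surface, with the map $\bar z$ and the inverse action of $A$. Mark it by $\mathfrak a_k,\mathfrak b_k^{-1}$. Its period matrix is $-\bar\tau$, and by Lemma 2 each characteristic $(\alpha,\beta)$ becomes $(-\alpha,\beta)$. The theta series then gives $Z^{2m}(\bar\lambda)=\overline{Z^{2m}(\lambda)}$. So $c$ is real, and $c=\pm1$.

Now $4m\mid N$, and the exponential factor on the right of (15) has order dividing $2m^2$, which also divides $N$. Raising (15) to the power $N$ proves Theorem B. ∎

## 8. Proof of Theorem C

Let $X$ be the curve $w^n=\prod_j(z-\lambda_j)^{a_j}$, where each $a_j$ is prime to $n$ and $n\mid\sum a_j$. Let $P_j$ be the point over $\lambda_j$. The divisors considered in [Z] are
$$\Xi=\sum_j(n-1-l_j)P_j,\qquad 0\le l_j<n,$$
of degree $g+n-1$, subject to certain cardinality conditions.

Put $[x]=(x\bmod n)-\frac{n-1}2$. Then $\Xi-R_\infty=D_p$ with $p_j=-[l_j]/n$, and the characteristic of $\Xi$ is $\pm e_p$. Indexing characters by $k\in\mathbb Z/n$, we have
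$$q_{kj}=-[l_j-ka_j]/n.$$
The cardinality conditions say exactly that $\sum_jq_{kj}=0$ for all $k$, that is, that $D_p$ is non-special.

### The unconditional formula

Here $m=n$, and the exponent written $2en^2$ in [Z] is our $N$. The denominator defined in [Z, §4] is
$$h_\Xi=\prod_{i<j}(\lambda_i-\lambda_j)^{\frac N{2n}\left(c_{ij}-f_d(l_j-dl_i)\right)},\qquad d\equiv a_ja_i^{-1}\pmod n .$$
The integers $c_{ij}$ do not depend on $\Xi$. The function $f_d:\mathbb Z/n\to\mathbb Z$ is determined by $f_d(0)=0$ and $f_d(l+d)-f_d(l)=-2[l]$. We must show that $\theta[\Xi](0)^N/h_\Xi$ is independent of $\Xi$.

Substituting $x=l_i-ka_i$ gives
$$2n\sum_kq_{ki}q_{kj}=F_d(l_j-dl_i),\qquad\text{where}\quad F_d(l)=\frac2n\sum_{x\in\mathbb Z/n}[x]\,[l+dx].$$
We have $[x-1]-[x]=-1+n\delta_{x,0}$ and $\sum_x[x]=0$. Hence $F_d(l+d)-F_d(l)=2[l]$, so $F_d+f_d$ is constant.

Therefore $N\gamma_{ij}(p)$ differs from the exponent of $\lambda_i-\lambda_j$ in $h_\Xi$ by a number independent of $\Xi$. Theorem B now gives the assertion.

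### A counterexample to transitivity

Describe $\Xi$ by its vector of multiplicities $\nu\in\{0,\dots,n-1\}^r$. Conjecture 5.3 of [Z] asserts that the following operations connect any two divisors satisfying the cardinality conditions:

* the shift $\nu\mapsto\nu+a\bmod n$, where $a=(a_1,\dots,a_r)$;
* the reflection $\nu_j\mapsto n-1-\nu_j$, applied to all $j$;
* the operators $\widehat T_{P_i,P_j}$, which may be applied only when $l_j\equiv a_ja_i^{-1}(l_i+1)\pmod n$.

The last condition is invariant under shifts. It says that some shift of $\nu$ has $i$-th entry $0$ and $j$-th entry $n-1$. The cardinality conditions say that every shift of $\nu$ has entry sum $r(n-1)/2$.

Take $n=7$ and $a=(1,2,4,1,2,4)$, so that $g=12$. The successive shifts of $(3,3,3)$ by $(1,2,4)$ are
$$(3,3,3),\ (4,5,0),\ (5,0,4),\ (6,2,1),\ (0,4,5),\ (1,6,2),\ (2,1,6).$$
Each has sum $9$, and none contains both $0$ and $6$. Hence both
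$$\nu=(3,3,3,3,3,3)\qquad\text{and}\qquad\nu'=(3,3,3,4,5,0)$$
satisfy the cardinality conditions.

The reflection permutes the seven shifts of $\nu$, and no operator $\widehat T$ can be applied to any of them. These seven vectors are therefore closed under all the operations, and $\nu'$ is not among them. This disproves the conjecture and completes the proof of Theorem C. ∎
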